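\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^2_{\R}}
\newcommand{\cP}{\mathcal P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ork}{\operatorname{ork}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rg}{r_{\rm gen}}
\begin{document}

\title{On the maximum and typical ranks of real ternary forms\\ with nodes in an open set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every real ternary form of degree $d$ is a linear combination of
$\lfloor (d+2)^2/4\rfloor$ powers of real linear forms, which may be taken in any
prescribed nonempty open subset of the projective plane. If this subset is not
dense, the bound is sharp for every $d$, and the typical ranks are exactly the
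integers from the generic complex rank up to the bound. A general form comes
asymptotically close to the bound, for some open set, if and only if one of its
derivatives of low order has an almost definite catalecticant.
\end{abstract}

\section{Introduction}
The real rank of a real form $f$ of degree $d$ is the least $r$ for which there is
an identity
\[f=\lambda_1l_1^d+\cdots+\lambda_rl_r^d\qquad\mbox{with }\lambda_i\in\R
\mbox{ and }l_i\mbox{ real linear forms.}\]
We call the points $[l_i]$ the \emph{nodes} of the decomposition. A rank is
\emph{typical} if it is the rank of all the forms in some nonempty Euclidean open set.

For binary forms the typical ranks are known. Following Comon and Ottaviani
\cite{CO}, Causa and Re \cite{CR} proved that a squarefree form of degree $d\ge3$
has the maximum rank $d$ precisely when its roots are all real. They asked whether
every integer between the generic complex rank and the maximum is typical, and
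Blekherman \cite{Bl} showed that it is.

For ternary forms the generic complex rank is
$\rg(d)=\lceil (d+1)(d+2)/6\rceil$, with the exceptions $\rg(2)=3$ and $\rg(4)=6$
\cite{AH}. De Paris \cite{DP} proved that the maximum complex rank is
$d^2/4+O(d)$, through the bound $\lfloor (d^2+6d+1)/4\rfloor$. Over $\R$,
Blekherman and Teitler \cite{BT} gave the upper bound $2\rg(d)\sim d^2/3$.
Bernardi, Blekherman and Ottaviani \cite{BBO} showed that the typical ranks form
an interval, and studied it for $d\le5$.

We prove the ternary version of the binary results under one constraint: the nodes
must avoid a disc, which can be as small as one wishes. For a nonempty Euclidean
open set $\Omega\subset\PP$, let the \emph{$\Omega$-rank} $\rk_\Omega(f)$ be the
least length of a real decomposition of $f$ with all its nodes in $\Omega$. Put
\[M(d)=\left\lfloor (d+2)^2/4\right\rfloor .\]

\begin{theorem}\label{thm:main}
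Let $d\ge1$ and let $\Omega\subset\PP$ be a nonempty open set.
\begin{enumerate}
\item Every real ternary form of degree $d$ has $\Omega$-rank at most $M(d)$.
\item If $\Omega$ is not dense, the typical $\Omega$-ranks are exactly the integers
$r$ with $\rg(d)\le r\le M(d)$. In particular the maximum $\Omega$-rank equals
$M(d)$ and is typical.
\end{enumerate}
\end{theorem}

The first statement applies also to $\Omega=\PP$. The monomial $xy^bz^c$, with
$b,c\ge1$, has complex rank $(b+1)(c+1)$ \cite{CCG}. Taking $|b-c|\le1$ we obtain
the leading term of the ordinary maximum real rank.

\begin{corollary}
For $d\ge3$ the maximum real rank of a ternary form of degree $d$ lies between
$\lfloor (d+1)^2/4\rfloor$ and $\lfloor (d+2)^2/4\rfloor$.
\end{corollary}

Our second result identifies the property that takes the place of having only real
roots. Define the \emph{real open rank} by $\ork(f)=\max_\Omega\rk_\Omega(f)$. It is
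a Euclidean variant of the open rank of \cite{Je}. Write $d=2a+e$. If $\sigma$ is a
homogeneous differential operator of order $e$ with real constant coefficients,
then $\sigma f$ has degree $2a$, and its middle catalecticant is a symmetric matrix
of size $\binom{a+2}2$. Let $\delta_e(f)$ be the least number of nonpositive
eigenvalues of this matrix, over all $\sigma\neq0$ of order $e$.

\begin{theorem}\label{thm:char}
For each $d$ let $f_d$ be a real ternary form of degree $d$, lying outside a certain
proper algebraic subset. As $d\to\infty$, the following are equivalent.
\begin{enumerate}
\item $\ork(f_d)=(1-o(1))M(d)$.
\item There are integers $e=o(d)$, with $e\equiv d \pmod 2$, such that
$\delta_e(f_d)=o(d^2)$.
\end{enumerate}
Moreover, for every large $d$ there is a nonempty open set of forms on which
$\ork(f)\le\frac6{25}d^2+O(d)$.
\end{theorem}

Several ideas are borrowed. Buczy\'nski and Micha\l ek \cite{BM} bound the rank of
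all tensors by means of one decomposition at which the sum map is a submersion.
Brosch and Shapiro \cite{BS} combine this with a degeneration to a binary form, in
their work on sums of squares. In our case the sum map need not be a submersion,
and we treat its cokernel by induction. The number $M(d)$ also occurs as the bound
of Bernardi and Ranestad \cite{BR} for the cactus rank, where nonreduced schemes
are allowed. Counting positive and negative terms by catalecticants is classical,
see \cite{Re}. Lemma~\ref{lm:quadrics} comes from control theory \cite{AS}.

We do not determine the largest typical rank for $\Omega=\PP$. Since the real rank
is at most $\ork$, Theorem~\ref{thm:char} shows that a general form of real rank
asymptotic to $d^2/4$ would have to satisfy its second condition. The following
remains open.

\begin{question}
Is the largest typical real rank of ternary forms, with no constraint on the nodes,
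asymptotic to $d^2/4$?
\end{question}

\section{Main Theorem}
{\bf Notation.} Let $R=\R[x,y,z]$ and $N_j=\dim R_j=\binom{j+2}2$. By apolarity we
identify a form $f$ of degree $d$ with a linear functional $L$ on $R_d$, so that
$l^d$ becomes the evaluation $\ev_p$ at the coefficient vector $p$ of $l$. If
$d=2a+e$ and $\sigma\in R_e$, the catalecticant of $\sigma f$ is, up to a positive
factor, the quadratic form
\[C_\sigma(q)=L(\sigma q^2),\qquad q\in R_a .\]
If $L=\sum\lambda_i\ev_{p_i}$ then $C_\sigma(q)=\sum\lambda_i\sigma(p_i)q(p_i)^2$.
Hence
\begin{equation}\label{eq:inertia}
\#\{i:\lambda_i\sigma(p_i)>0\}\ \ge\ \mbox{number of positive eigenvalues of }C_\sigma .
\end{equation}
In an affine chart, $R_j$ becomes the space $\cP_j$ of polynomials in $x,y$ of
degree at most $j$, with $\cP_j=0$ for $j<0$. The \emph{leading form} of a
polynomial is its homogeneous part of highest degree.

\begin{lemma}\label{lm:real}
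Let $g_0,h_0$ be coprime real binary forms of degrees $1\le a\le b$. There are real
polynomials $g,h$ with leading forms $g_0,h_0$ and with $ab$ distinct common zeros
in $\R^2$.
\end{lemma}
\begin{proof}
We use induction on $a$. Since $g_0,h_0$ are coprime, the map
$(g_1,h_1)\mapsto g_0h_1-h_0g_1$ is an isomorphism from pairs of forms of degrees
$a-1,b-1$ to forms of degree $a+b-1$. Having distinct real roots is an open
condition. So we can choose nonzero coprime $g_1,h_1$ such that $g_0h_1-h_0g_1$ has
$a+b-1$ distinct real roots.

If $u\in\R^2\setminus\{0\}$ represents one of these roots, then
$(g_1(u),h_1(u))=-c\,(g_0(u),h_0(u))$ for some real $c\neq0$. Thus $cu$ is a common
zero of $g_0+g_1$ and $h_0+h_1$. This gives $a+b-1$ real common zeros different from
the origin, which settles the case $a=1$. For $a>1$ the origin counts with
multiplicity $(a-1)(b-1)$, so by B\'ezout's theorem these $a+b-1$ zeros are simple.

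By induction there are $g',h'$ with leading forms $g_1,h_1$ and with $(a-1)(b-1)$
distinct, hence simple, real common zeros. Put
\[g(u)=g_0(u)+\varepsilon^{a-1}g'(u/\varepsilon),\qquad
h(u)=h_0(u)+\varepsilon^{b-1}h'(u/\varepsilon).\]
As $\varepsilon\to0$ this pair tends to $(g_0+g_1,h_0+h_1)$, so the $a+b-1$ simple
real zeros persist. Also $\varepsilon^{1-a}g(\varepsilon u)\to g'(u)$ and
$\varepsilon^{1-b}h(\varepsilon u)\to h'(u)$. This gives $(a-1)(b-1)$ further real
zeros near the origin.
\end{proof}

\begin{lemma}\label{lm:ci}
Let $g,h$ have degrees $1\le a\le b$ and a set $Z\subset\R^2$ of $ab$ distinct common
zeros. Let $J$ be their Jacobian determinant.
\begin{enumerate}
\item The functional $\sum_{p\in Z}J(p)^{-1}\ev_p$ vanishes on $\cP_{a+b-3}$ but not
on $\cP_{a+b-2}$.
\item If $d<a+b$, the values and first derivatives at the points of $Z$ span the
subspace $(g^2\cP_{d-2a})^\perp$ of $\cP_d^*$.
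\end{enumerate}
\end{lemma}
\begin{proof}
The two curves meet transversally, and do not meet at infinity. The vanishing in
the first statement is the Euler--Jacobi formula \cite[Ch.~5]{GH}. The value of the
functional on $J\in\cP_{a+b-2}$ is $ab$.

By Noether's $AF+BG$ theorem \cite[Ch.~5]{GH}, a polynomial of degree at most $j$
which vanishes on $Z$ belongs to $g\cP_{j-a}+h\cP_{j-b}$. Let $P\in\cP_d$ vanish on
$Z$ together with its gradient, and write $P=ug+vh$ with $\deg u\le d-a<b$ and
$\deg v\le d-b<a$. By transversality $u$ and $v$ vanish on $Z$. Noether's theorem
now gives $v=0$ and $u\in g\cP_{d-2a}$. Conversely, multiples of $g^2$ vanish on $Z$
together with their gradients.
\end{proof}

The upper bound will be proved by induction on the degree. The induction requires
a statement which is stable under perturbation.

\vskip1mm\noindent
{\bf Notation.} Fix $D\ge0$. For an open set $W\subset\R^2$, let
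$\Sigma_r(W)\subset\cP_D^*$ be the set of linear combinations of at most $r$
evaluations at points of $W$. For $\mu\in\cP_D^*$ and a polynomial $G$ with
$j+\deg G\le D$, let $(G\mu)|_j\in\cP_j^*$ be the functional $P\mapsto\mu(GP)$.
Convergence in $C^1$ means uniform convergence of maps and of their first
derivatives.

\begin{proposition}\label{prop:upper}
Let $d\ge0$, let $G\ne0$ be a polynomial with $d+\deg G\le D$, and let
$W\subset\R^2$ be open and nonempty. Let $\Theta_n$ be $C^1$ maps from a fixed
neighbourhood of $0\in\cP_D^*$ to $\cP_d^*$. Suppose that they converge in $C^1$ to
a map $\Theta$ with
\[\Theta(0)=0,\qquad \Theta'(0)\mu=(G\mu)|_d .\]
Then, along a subsequence, there are $\mu_n\in\Sigma_{M(d)}(W)$ with $\mu_n\to0$ and
$\Theta_n(\mu_n)=0$.
\end{proposition}
\begin{proof}
Assume the statement in all degrees from $0$ to $d-1$. If $\Theta_n(0)=0$ for
infinitely many $n$, take $\mu_n=0$. Otherwise put $s_n=\|\Theta_n(0)\|$, and pass
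to a subsequence along which $-\Theta_n(0)/s_n$ tends to some $L\neq0$. Since
$s_n\to0$, we have
\[s_n^{-1}\Theta_n(s_n\mu)\longrightarrow (G\mu)|_d-L\]
in $C^1$ on bounded sets.

\vskip1mm\noindent
\emph{Step 1: reduction to a binary form.} As $p$ varies in a nonempty open set,
the $d$-th powers of the affine functions vanishing at $p$ span $\cP_d$. Hence we
can place the origin at a point of $W$ in such a way that $G(0)\ne0$ and $L$ is
nonzero on the homogeneous polynomials of degree $d$. Let $F\in\cP_d^*$ agree with
$L$ on these polynomials and vanish on $\cP_{d-1}$.

For $\varepsilon>0$ define an automorphism $\tau_\varepsilon$ of $\cP_D^*$, and of
$\cP_d^*$, by
\[(\tau_\varepsilon\mu)(P)=\varepsilon^{-d}\mu\big(P(\varepsilon x,\varepsilon y)\big).\]
It sends $\ev_p$ to $\varepsilon^{-d}\ev_{\varepsilon p}$. As $\varepsilon\to0$,
\[\tau_\varepsilon^{-1}L\to F,\qquad
\tau_\varepsilon^{-1}\big((G\,\tau_\varepsilon\mu)|_d\big)
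=\big(G(\varepsilon x,\varepsilon y)\mu\big)|_d\to G(0)\,\mu|_d .\]
Therefore, if $\varepsilon_n\to0$ slowly enough, the operators
$A_n=s_n\tau_{\varepsilon_n}$ tend to zero, and the maps
$\Psi_n=A_n^{-1}\circ\Theta_n\circ A_n$ converge in $C^1$ on bounded sets to
\[\Psi(\mu)=G(0)\,\mu|_d-F .\]
It is enough to find a disc $B$ and, along a subsequence, a bounded sequence of
zeros of $\Psi_n$ in $\Sigma_{M(d)}(B)$. Indeed their images under $A_n$ tend to
zero, and have nodes in $\varepsilon_nB$, which lies in $W$ for large $n$.

\vskip1mm\noindent
\emph{Step 2: a zero of $\Psi$.} By Sylvester's theorem the apolar ideal of the
nonzero binary form $F$ is generated by two coprime real forms $g_0,h_0$, of degrees
$1\le a\le b$ with $a+b=d+2$. Its part of degree $d$ is the kernel of $F$ in that
degree. Take $g,h$ as in Lemma~\ref{lm:real}, and let $B$ be an open disc containing
their common zero set $Z$.

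The functional of Lemma~\ref{lm:ci}(1) vanishes on $\cP_{d-1}$ and on the multiples
of $g$ and $h$. So it vanishes on the multiples of $g_0$ and $h_0$ of degree $d$,
and its restriction to $\cP_d$ is a nonzero multiple of $F$. Rescaling it, we get
$\nu\in\Sigma_{ab}(B)$ with nodes $Z$, with all weights nonzero, and with
$\Psi(\nu)=0$.

\vskip1mm\noindent
\emph{Step 3: the remaining equations.} Put $e=d-2a\ge-2$. Let
$\gamma:\cP_d^*\to\cP_e^*$ be dual to multiplication by $g^2$, let $T=\ker\gamma$,
and let $\pi:\cP_d^*\to T$ be a linear projection. By Lemma~\ref{lm:ci}(2), the
first order variations of the nodes and weights of $\nu$ give exactly the subspace
$T$. So there is a smooth family $\nu(w)\in\Sigma_{ab}(B)$, for $w$ near $0\in T$,
with $\nu(0)=\nu$ and
\[\nu(w)|_d=\nu|_d+w+O(\|w\|^2).\]
For large $n$ and for $\mu$ in a fixed neighbourhood of $0$, the implicit function
theorem solves the equation $\pi\Psi_n(\nu(w)+\mu)=0$ as $w=w_n(\mu)$. The maps
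$w_n$ converge in $C^1$ to the solution $w_\infty$ of the same equation for $\Psi$,
and $w_\infty(0)=0$.

If $e<0$, then $T=\cP_d^*$ and $\nu(w_n(0))$ is a zero of $\Psi_n$ with $ab$ nodes.
If $e\ge0$, it remains to solve
\[\Xi_n(\mu):=\gamma\Psi_n\big(\nu(w_n(\mu))+\mu\big)=0 .\]
These maps converge in $C^1$ to a map $\Xi$ with $\Xi(0)=0$. Since $\gamma(T)=0$, we
have $\Xi'(0)\mu=(G(0)g^2\mu)|_e$. The induction hypothesis, applied to the
polynomial $G(0)g^2$ and the disc $B$, gives zeros $\mu_n'\in\Sigma_{M(e)}(B)$ of
$\Xi_n$ along a subsequence, with $\mu'_n\to0$. Then $\nu(w_n(\mu_n'))+\mu_n'$ is a
bounded sequence of zeros of $\Psi_n$.

As $M(-1)=M(-2)=0$, the number of nodes is in both cases at most
\[ab+M(e)=ab+\left\lfloor\frac{(b-a)^2}4\right\rfloor
=\left\lfloor\frac{(a+b)^2}4\right\rfloor=M(d).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:lower}
If $\Omega$ is not dense and $d\ge1$, there is a nonempty open set of forms of
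degree $d$ whose $\Omega$-rank is at least $M(d)$.
\end{proposition}
\begin{proof}
Choose coordinates so that $\Omega$ misses the disc $\Delta=\{x^2+y^2<z^2\}$.

Let $d=2k$, and let $L$ be integration over $\Delta$ in the chart $z=1$. The forms
$C_1$ on $R_k$ and $C_{z^2-x^2-y^2}$ on $R_{k-1}$ are positive definite, and they
remain so for all functionals near $L$. On $\Omega$ we have $z^2-x^2-y^2\le0$. By
\eqref{eq:inertia}, a decomposition of such a functional with nodes in $\Omega$ has
at least $N_k$ positive and $N_{k-1}$ negative weights. The total is
$(k+1)^2=M(d)$.

Let $d=2k+1$, so that $M(d)=2N_k$. Choose $M(d)$ pairwise nonproportional linear
forms $u_j(x,y)$. For small $\eta>0$ the sets
$S_j=\{|u_j|\le\eta|z|\}\setminus\Delta$ are pairwise disjoint. Let $L$ be
integration over a disc of the chart $z=1$ on which $|u_j|<\eta$ for all $j$. The
forms $C_{\eta z+u_j}$ and $C_{\eta z-u_j}$ are positive definite on $R_k$, for $L$
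and for all functionals near it.

Suppose that one of these functionals has a decomposition with fewer than $M(d)$
nodes, all in $\Omega$. Then some $S_j$ contains no node, so $\eta z+u_j$ and
$\eta z-u_j$ have opposite signs at every node. Applying \eqref{eq:inertia} to both,
we find two disjoint sets of at least $N_k$ nodes each. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be the part of $\Omega$ in an affine chart. Given $L\in\cP_d^*$, apply
Proposition~\ref{prop:upper} with $D=d$, $G=1$ and $\Theta_n(\mu)=\mu-L/n$. For some
$n$ it gives $\rk_\Omega(L/n)\le M(d)$. This proves the first statement.

For the second we adapt the argument of \cite{BBO}. Let $V_r\subset R_d^*$ be the
set of forms of $\Omega$-rank at most $r$. If $r<\rg(d)$, then $V_r$ lies in a proper
algebraic subset and $r$ is not typical. Let $\rg(d)\le r\le M(d)$. The map sending
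$r$ nodes in $\Omega$ and $r$ weights to the corresponding form is a submersion on
a dense subset of its domain. Hence $\overline{V_r}$ is the closure of the interior
of $V_r$.

Suppose that $\overline{V_{r-1}}=\overline{V_r}$. Then this set is stable under
adding multiples of $\ev_p$, for $[p]\in\Omega$. These functionals span $R_d^*$, so
$V_{r-1}$ is dense, contrary to Proposition~\ref{prop:lower}. Therefore the interior
of $V_r$ is not contained in $\overline{V_{r-1}}$. Removing $\overline{V_{r-1}}$ from
it leaves a nonempty open set of forms of $\Omega$-rank exactly $r$.
\end{proof}

\section{Forms of nearly maximum rank}
We shall shorten the decompositions by finding a real curve $g=0$ such that $g^2$ is
apolar to $f$. This is a system of quadratic equations in $g$. A \emph{regular zero}
of a map is a zero at which its differential is surjective. The next lemma is in
\cite[Ch.~20]{AS}; we include a proof.

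\begin{lemma}\label{lm:quadrics}
Let $E$ be a finite dimensional real vector space and $Q:E\to\R^m$ a homogeneous
quadratic map, with $m\ge1$. Suppose that $\lambda\circ Q$ has at least $m$ negative
eigenvalues for every nonzero $\lambda\in(\R^m)^*$. Then $Q$ has a regular zero.
\end{lemma}
\begin{proof}
We use induction on $m$. After dividing $E$ by the common kernel of the components
of $Q$, we may assume that $Q'(v)\neq0$ for all $v\ne0$.

First, $Q$ has a nonzero zero. Otherwise let $c>0$ be the minimum of $\|Q\|$ on the
unit sphere, for Euclidean norms, and let it be attained at $v$. For
$w\in\ker Q'(v)$ and all real $t$ we have
\[\|Q(v)+t^2Q(w)\|\ge c\,\|v+tw\|^2 .\]
Expanding in $t$ gives $\langle v,w\rangle=0$ and $\langle Q(v),Q(w)\rangle\ge0$.
Thus the quadratic form $\langle Q(v),Q(\cdot)\rangle$ is nonnegative on
$\R v\oplus\ker Q'(v)$. This subspace has codimension at most $m-1$, a
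contradiction.

Now let $v\ne0$ be a zero, and let $j\ge1$ be the rank of $Q'(v)$. If $j=m$ we are
done. Otherwise the map $\ker Q'(v)\to\operatorname{coker}Q'(v)$ induced by $Q$
satisfies the hypothesis with $m-j$ in place of $m$, so it has a regular zero. For
$u\in E$ and $w\in\ker Q'(v)$ we have
\[t^{-2}Q(v+tw+t^2u)=Q'(v)u+Q(w)+O(t).\]
At $t=0$ the right side has a regular zero $(u,w)$. It persists for small $t\neq0$
and gives a regular zero of $Q$.
\end{proof}

\begin{proposition}\label{prop:square}
Let $d=2a+e$ with $a\ge1$, $e\ge0$. Suppose that $C_\sigma$ has at least $N_e+a+1$
negative eigenvalues for every nonzero $\sigma\in R_e$. Then
\[\ork(f)\le a(d+3-a)=\frac{(d+3)^2-(e+3)^2}4 .\]
\end{proposition}
\begin{proof}
Fix $\Omega$, and choose coordinates so that the line $z=0$ meets it. Define
$Q:R_a\to R_e^*$ by $Q(q)(\sigma)=L(\sigma q^2)$. The subspace $zR_{a-1}$ has
codimension $a+1$, so by Lemma~\ref{lm:quadrics} the restriction of $Q$ to it has a
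regular zero. Let $g_0(x,y)$ have degree $a$, with $a$ distinct real roots lying in
$\Omega\cap\{z=0\}$. By the implicit function theorem, $Q$ has a regular zero
$g\in sg_0+zR_{a-1}$ for some small $s\ne0$.

Put $b=d+3-a$. Let $h$ be the product of $b$ distinct real lines close to $z=0$, all
passing through a point of that line where $g\ne0$. Then $g$ and $h$ have $ab$
distinct common zeros in $\Omega$. We work in an affine chart containing them.

For $q\in R_a$ near $g$, let $p_i=p_i(q)$ be the common zeros of $q$ and $h$, and let
$J_i=J_i(q)$ be the values of the Jacobian there. For $\lambda_i\in\R$ and
$v_i\in\R^2$ define
\[\Phi_t(q,\lambda,v)=\sum_i\lambda_i\ev_{p_i+tv_i}
+\sum_i\frac{\ev_{p_i+tv_i}-\ev_{p_i}}{t\,J_i}\ \in R_d^* .\]
This extends smoothly to $t=0$. Since $a+b-3=d$, Lemma~\ref{lm:ci}(1) gives
$\sum_iJ_i^{-1}\ev_{p_i}=0$. So for $t\neq0$ the value of $\Phi_t$ is a combination
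of evaluations at the $ab$ points $p_i+tv_i$.

By Lemma~\ref{lm:ci}(2), for fixed $q$ the map $\Phi_0$ is linear with image
$(q^2R_e)^\perp$. As $Q(g)=0$, we can write $L=\Phi_0(g,\lambda,v)$. The image of
the differential of $\Phi_0$ at this point contains $(g^2R_e)^\perp$.
Differentiating the identity $\Phi_0(q,\lambda,v)(q^2\sigma)=0$ at $q=g$, in a
direction $\dot q$, gives
\[\dot\Phi_0(g^2\sigma)=-2L(\sigma g\dot q)=-\big(Q'(g)\dot q\big)(\sigma).\]
Since $Q'(g)$ is surjective, $\Phi_0$ is a submersion at $(g,\lambda,v)$. Hence for
small $t\ne0$ the map $\Phi_t$ takes the value $L$ at a nearby point. The
corresponding nodes lie in $\Omega$, so $\rk_\Omega(f)\le ab$.
\end{proof}

\begin{proposition}\label{prop:definite}
If $d=2a+e$ with $a\ge1$, $e\ge0$, then $\ork(f)\ge a(a+1)-3\delta_e(f)$.
\end{proposition}
\begin{proof}
Put $\delta=\delta_e(f)$. Choose $\sigma\in R_e$ and a subspace $E\subset R_a$ of
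codimension $\delta$ on which $C_\sigma$ is positive definite. The subspaces
\[E_1=\{q:zq\in E\},\qquad E_2=\{q:xq\in E,\ yq\in E\}\]
of $R_{a-1}$ have codimensions at most $\delta$ and $2\delta$. The form
$C_{\sigma z^2}$ is positive definite on $E_1$. For small $\eta>0$, the form
$C_{\sigma(x^2+y^2-\eta z^2)}$ is positive definite on $E_2$.

Take $\Omega=\{x^2+y^2<\eta z^2\}$. By \eqref{eq:inertia}, a decomposition with nodes
in $\Omega$ has at least $N_{a-1}-\delta$ terms with $\lambda_i\sigma(p_i)>0$, and at
least $N_{a-1}-2\delta$ terms with $\lambda_i\sigma(p_i)<0$. Finally
$2N_{a-1}=a(a+1)$.
\end{proof}

To compare the last two propositions we need to control the zero eigenvalues.

\begin{lemma}\label{lm:corank}
Let $A$ be a finitely generated graded $\R$-algebra, with $A_0=\R$, such that
$A\otimes\C$ is a domain. Let $d=2a+e$. For $L\in A_d^*$ outside a proper algebraic
subset, and for every nonzero $\sigma\in A_e$, the quadratic form
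$q\mapsto L(\sigma q^2)$ on $A_a$ has corank less than $\dim A_e$.
\end{lemma}
\begin{proof}
We work over $\C$. By the corank of $K\in A_{2a}^*$ we mean that of
$q\mapsto K(q^2)$. Let $Y\subset A_{2a}^*$ be closed and irreducible, with general
corank $c\ge1$. Let $Y'$ be the closure of the set of all $K+\lambda\ev_p$, where
$K\in Y$, $\lambda\in\C$ and $p$ is a closed point of $\operatorname{Spec}A$. It is
irreducible and contains $Y$. Its general corank is $c-1$, because a form of rank
one is added and a nonzero element of the kernel does not vanish at a general $p$.
So $\dim Y'>\dim Y$. Repeating the argument, we see that $Y$ has codimension at
least $c$.

For $\sigma\ne0$ the map $L\mapsto L(\sigma\,\cdot)$ from $A_d^*$ to $A_{2a}^*$ is
surjective. Thus for each $\sigma$ the functionals $L$ giving corank at least
$\dim A_e$ have codimension at least $\dim A_e$. The lemma follows, since $[\sigma]$
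varies in a projective space of dimension $\dim A_e-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
In each degree we exclude the algebraic subsets given by Lemma~\ref{lm:corank}, for
$A=R$ and all admissible $e$. The second condition implies the first by
Proposition~\ref{prop:definite} and Theorem~\ref{thm:main}.

Conversely, assume the first condition. Then we can choose $e=o(d)$, of the same
parity as $d$, with
\[\frac{(d+3)^2-(e+3)^2}4<\ork(f_d).\]
By Proposition~\ref{prop:square}, some $C_\sigma$ with $0\neq\sigma\in R_e$ has at
most $N_e+a$ negative eigenvalues. Its corank is less than $N_e$. Hence
$\delta_e(f_d)<2N_e+a=o(d^2)$.

For the last assertion we degenerate the plane to a cone over a conic without real
points. Give a new variable $t$ degree two, and put
\[A^\varepsilon=\R[x,y,z,t]/(x^2+y^2+z^2-\varepsilon t).\]
The monomials of degree at most one in $z$ are a basis of every $A^\varepsilon$, and
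the structure constants are polynomials in $\varepsilon$. For $\varepsilon\ne0$ we
have $A^\varepsilon\cong R$, while $A^0\otimes\C$ is a domain. Write $d=2a+e$ with
$e\ge0$ as large as possible subject to $a\ge2e+5$. Then $e=d/5+O(1)$. Choose
$L\in(A^0_d)^*$ as in Lemma~\ref{lm:corank}.

For $u,v\in A^0_{a-1}$, Euler's four square identity gives
\[(xu)^2+(xv)^2+(yu+zv)^2+(zu-yv)^2=(x^2+y^2+z^2)(u^2+v^2)=0\]
in $A^0$. So for every nonzero $\sigma\in A^0_e$, the orthogonal sum of four copies
of $C_\sigma$ vanishes on a subspace of dimension $2N_{a-1}=a(a+1)$. It follows that
$C_\sigma$ has at least $a(a+1)/4$ nonpositive eigenvalues. The number of its
negative eigenvalues is therefore at least
\[\frac{a(a+1)}4-N_e+1\ \ge\ N_e+a+1,\]
where the inequality holds because $a\ge2e+5$.

Since $\sigma$ may be restricted to a compact sphere, the bound $N_e+a+1$ persists
for small $\varepsilon\neq0$ and for all functionals near $L$. We obtain a nonempty
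open subset of $R_d^*$ on which Proposition~\ref{prop:square} applies. On it
\[\ork(f)\le\frac{(d+3)^2-(e+3)^2}4=\frac6{25}d^2+O(d).\qedhere\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} A.~Agrachev, Yu.~Sachkov, \emph{Control Theory from the Geometric
Viewpoint}, Springer, 2004.
\bibitem{AH} J.~Alexander, A.~Hirschowitz, Polynomial interpolation in several
variables, \emph{J. Algebraic Geom.} 4 (1995), 201--222.
\bibitem{BBO} A.~Bernardi, G.~Blekherman, G.~Ottaviani, On real typical ranks,
arXiv:1512.01853.
\bibitem{BR} A.~Bernardi, K.~Ranestad, On the cactus rank of cubic forms,
\emph{J. Symbolic Comput.} 50 (2013), 291--297.
\bibitem{Bl} G.~Blekherman, Typical real ranks of binary forms,
\emph{Found. Comput. Math.} 15 (2015), 793--798.
\bibitem{BT} G.~Blekherman, Z.~Teitler, On maximum, typical and generic ranks,
\emph{Math. Ann.} 362 (2015), 1021--1031.
\bibitem{BS} D.~Brosch, B.~Shapiro, A uniform bound for sums of powers of complex
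forms, arXiv:2612.09441.
\bibitem{BM} J.~Buczy\'nski, M.~Micha\l ek, The asymptotics of maximal rank of
three-way tensors, arXiv:2611.34052.
\bibitem{CCG} E.~Carlini, M.~V.~Catalisano, A.~V.~Geramita, The solution to the
Waring problem for monomials and the sum of coprime monomials,
\emph{J. Algebra} 370 (2012), 5--14.
\bibitem{CR} A.~Causa, R.~Re, On the maximum rank of a real binary form,
\emph{Ann. Mat. Pura Appl.} 190 (2011), 55--59.
\bibitem{CO} P.~Comon, G.~Ottaviani, On the typical rank of real binary forms,
\emph{Linear Multilinear Algebra} 60 (2012), 657--667.
\bibitem{DP} A.~De Paris, The asymptotic leading term for maximum rank of ternary
forms of a given degree, \emph{Linear Algebra Appl.} 500 (2016), 15--29.
\bibitem{GH} P.~Griffiths, J.~Harris, \emph{Principles of Algebraic Geometry},
Wiley, 1978.
\bibitem{Je} J.~Jelisiejew, An upper bound for the Waring rank of a form,
arXiv:1305.6957.
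\bibitem{Re} B.~Reznick, Laws of inertia in higher degree binary forms,
arXiv:0906.5559.
\end{thebibliography}

\end{document}
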